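\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent {\bf Proof.}\ }{\qed\par\vskip 4mm\par}

\newcommand{\Sweep}{\texttt{Sweep}}
\newcommand{\Thr}{\texttt{Threshold}}
\newcommand{\SF}{\texttt{ShortestFirst}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\id}{\mathrm{id}}

\allowdisplaybreaks

\begin{document}

\title{\bf Coordination without preemption\\for unrelated machine scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A non-preemptive coordination mechanism only decides the order in which each machine executes the selfish jobs that have chosen it. On $m$ unrelated machines, the known mechanisms of this kind either induce games without pure Nash equilibria or have price of anarchy $\Omega(m)$. Whether this can be avoided is a question that goes back to 2009. We present a deterministic non-preemptive mechanism that never leaves a machine idle, induces potential games, and has price of anarchy $O(\log^2 m)$. We also determine, up to a factor of $O(\sqrt{\log m})$, what can be achieved with fixed priority lists. One such mechanism induces potential games with price of anarchy $O(\sqrt{m\log m})$, while every such mechanism that guarantees equilibria has price of stability $\Omega(\sqrt m)$.
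\end{abstract}

\section{Introduction}\label{sec:intro}
We study systems in which every job belongs to a selfish player, who sends it to the machine where it will finish first. The designer cannot assign jobs to machines. She can only announce a {\em scheduling policy} for each machine, and these policies together form a {\em coordination mechanism} \cite{CKN09}.

The machines are {\em unrelated}: each of the $n$ jobs has an arbitrary processing time on each of the $m$ machines. A policy is {\em non-preemptive} if it arranges the jobs of the machine in some order and executes them back to back. A {\em preemptive} policy may also interrupt jobs and insert idle time. A mechanism is {\em local} if the schedule of a machine depends only on the jobs that have chosen it, that is, on their IDs and their vectors of processing times. It is {\em strongly local} if each machine disregards the processing times on the other machines. All mechanisms in this paper are local and deterministic.

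A mechanism induces a game in which the cost of a player is the completion time of her job. We are interested in the pure Nash equilibria (or {\em equilibria}) of this game. The {\em price of anarchy} compares the maximum completion time in the worst equilibrium with the optimal makespan, and the {\em price of stability} does the same for the best equilibrium. Such bounds say nothing about a game that has no equilibrium. A mechanism should therefore guarantee that equilibria exist. Preferably, it should induce {\em potential games}, in which every sequence of selfish moves ends at an equilibrium.

The study of coordination mechanisms for unrelated machines began with Immorlica et al.~\cite{ILMS09}. The non-preemptive mechanism \SF\ induces potential games, and its equilibria are the outputs of a greedy algorithm of Ibarra and Kim \cite{IK77}. Its price of anarchy is $\Theta(m)$ \cite{ILMS09,AFJ+15}. Azar et al.~\cite{AFJ+15} consider {\em ordering mechanisms}, in which every machine follows a fixed priority list over all possible jobs. For these they prove lower bounds of $\Omega(m)$ in the strongly local case and $\Omega(\log m)$ in the local case. Their mechanism \texttt{AFJMS-1} matches the second bound by giving priority to jobs with low {\em inefficiency}, the ratio of the processing time of a job on the machine to its minimum processing time. However, \texttt{AFJMS-1} induces games without equilibria. Further examples of priority lists without equilibria appear in \cite{RST21}.

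Subsequent guarantees of equilibria with a good price of anarchy have relied on preemption and deliberate delays. The mechanism \texttt{AFJMS-2} \cite{AFJ+15} induces potential games with price of anarchy $O(\log^2 m)$. Caragiannis \cite{C13} improves this to $O(\log m)$ with \texttt{ACOORD}. Caragiannis and Fanelli \cite{CF16} obtain the same bound, together with constant price of stability and without job IDs, with \texttt{DCOORD}. The mechanism \texttt{BCOORD} \cite{C13} has price of anarchy $O(\log m/\log\log m)$ but does not induce potential games. Abed and Huang \cite{AH12} prove a matching lower bound for symmetric mechanisms that satisfy independence of irrelevant alternatives.

Caragiannis \cite{C13} asks whether a non-preemptive mechanism can induce potential games and have price of anarchy $o(m)$. To the best of our knowledge, the question has remained open, even if only the existence of equilibria is required. The situation is different for the weighted sum of completion times, where a randomized non-preemptive mechanism induces potential games with constant price of anarchy \cite{CCG+15}.

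\begin{table}[h!]
\centering
\caption{Our results and earlier local coordination mechanisms.}
\begin{tabular}{l l l l l l}
\hline
Mechanism & PoA & PNE & Pot. & Kind & Reference\\
\hline\hline
\texttt{AFJMS-2} & $O(\log^2 m)$ & Yes & Yes & preemptive & \cite{AFJ+15}\\
\texttt{ACOORD}, \texttt{DCOORD} & $O(\log m)$ & Yes & Yes & preemptive & \cite{C13,CF16}\\
\hline
\SF & $\Theta(m)$ & Yes & Yes & ordering & \cite{ILMS09,AFJ+15}\\
\texttt{AFJMS-1} & $\Theta(\log m)$ & No & No & ordering & \cite{AFJ+15}\\
\hline
\Sweep & $O(\log^2 m)$ & Yes & Yes & non-preemptive & Theorem \ref{thm:sweep}\\
\Thr & $O(\sqrt{m\log m})$ & Yes & Yes & ordering & Theorem \ref{thm:thr}\\
any with PNE & $\Omega(\sqrt m)$ & Yes & - & ordering & Theorem \ref{thm:lower}\\
\hline
\end{tabular}
\label{tab}
\end{table}

We answer the question affirmatively (see Table \ref{tab}). We introduce a class ${\cal K}$ of non-preemptive mechanisms that induce potential games in which best-response play converges within $n$ rounds. One member, \Sweep, has price of anarchy $O(\log^2 m)$. Hence neither preemption nor idle time is needed for a polylogarithmic guarantee. Under \Sweep, the relative priority of two jobs changes with time, and we show that fixed priorities cannot give such a guarantee. Every ordering mechanism that guarantees equilibria has instances in which {\em all} equilibria are worse than the optimum by a factor of $\Omega(\sqrt m)$. This holds without any symmetry assumption. In particular, no other choice of priority lists can repair \texttt{AFJMS-1} without an exponential loss in the price of anarchy. A second member of ${\cal K}$, the ordering mechanism \Thr, shows that the lower bound is tight up to a factor of $O(\sqrt{\log m})$. We leave open whether a non-preemptive mechanism with guaranteed equilibria can achieve $O(\log m)$.

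Several earlier ideas enter our proofs. The potential function generalizes the lexicographic one of \SF\ \cite{ILMS09}. Azar et al.~\cite{AFJ+15} introduced the method of repeatedly halving the weight of the unfinished jobs, and \texttt{AFJMS-2} shares time among logarithmically many levels of inefficiency. An inefficiency threshold near $\sqrt m$ appears in a centralized algorithm of Davis and Jaffe \cite{DJ81}. Our lower bound uses chains of jobs of very different sizes, as in \cite{AFJ+15}, and a Ramsey-type selection of jobs, as in \cite{AH12}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:class} introduces the class ${\cal K}$ and shows that its members induce potential games. The mechanisms \Sweep\ and \Thr\ are defined in Section \ref{sec:mech} and analyzed in Section \ref{sec:poa}. Section \ref{sec:lower} contains the lower bound.

\section{Definitions and preliminaries}\label{sec:prelim}
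We assume that $m\geq 2$. Job $u$ has a distinct ID $\id(u)$, which may be any positive integer, and a processing time $w_{u,j}\in(0,\infty]$ on machine $j$. It {\em can use} machine $j$ if $w_{u,j}$ is finite, and the machines it can use are its strategies. The {\em weight} of $u$ is $w_u=\min_j w_{u,j}$, and its {\em inefficiency} on $j$ is $\rho_{u,j}=w_{u,j}/w_u$.

In an assignment $N=(N_1,\dots,N_m)$, the set $N_j$ contains the jobs on machine $j$. A non-preemptive mechanism specifies a permutation of $N_j$, and the jobs are executed in this order from time $0$ with no idle time. The maximum completion time is then equal to the makespan. When $N$ is clear from the context, $C_u$ denotes the completion time of $u$. A job $u\in N_j$ is {\em running} at time $t$ if $C_u-w_{u,j}\leq t<C_u$. We write $N^*$ for an assignment of minimum makespan and $\OPT$ for its makespan.

A non-preemptive mechanism is an {\em ordering mechanism} if the relative order of two jobs on a machine does not depend on which other jobs are there. This property is also called independence of irrelevant alternatives \cite{AFJ+15}. On any finite set of jobs that can use machine $j$, it defines a total order $\prec_j$ in which every subset is executed.

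A {\em potential function} is a function on assignments that strictly decreases whenever a player moves and strictly decreases her completion time. In a {\em round} of best-response play, every player gets a turn, in which she moves to a best response unless she already uses one.

Our upper bounds track the weight of the unfinished jobs,
$$R(t)=\sum_{u:\,C_u>t}w_u.$$
We use the following immediate consequence of the definitions.

\begin{lemma}\label{lem:weight}
If all jobs of a set $U\subseteq N^*_j$ have inefficiency at least $\rho$ on machine $j$, then the total weight of $U$ is at most $\OPT/\rho$. In particular, $R(t)\leq m\cdot\OPT$ for every assignment and every $t$.
\end{lemma}

The lower bound uses the Erd\H{o}s--Szekeres theorem.

\begin{lemma}[\cite{ES35}]\label{lem:es}
Every sequence of more than $(k-1)^2$ distinct elements of a totally ordered set has a monotone subsequence of length $k$.
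\end{lemma}

\section{A class of non-preemptive coordination mechanisms}\label{sec:class}
A member of the class ${\cal K}$ gives every job $u$ a {\em key function} $f_u$. This is a strictly increasing function from $(0,\infty)$ to a totally ordered set that is common to all jobs. It may depend on the ID and on all processing times of $u$, but it is the same on all machines. We require that the key functions of different jobs have no value in common. The policy of machine $j$ is the following.
\begin{quote}
When the machine becomes free at time $t$, it starts the waiting job $u$ that minimizes $f_u(t+w_{u,j})$.
\end{quote}
The {\em key} of $u$ in a schedule is $f_u(C_u)$. Since $f_u$ is increasing, a player minimizes her completion time exactly when she minimizes her key. For example, the pairs $f_u(t)=(t,\id(u))$, compared lexicographically, give \SF.

The basic property of these policies is that a job has no influence on jobs with smaller keys.

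\begin{lemma}\label{lem:insert}
Consider the schedules of $U$ and of $U\cup\{u\}$ on machine $j$, where $u\notin U$, and let $\kappa$ be the key of $u$ in the second one. The jobs executed before $u$ have the same completion times in both schedules. All other jobs of $U$ have keys larger than $\kappa$ in both schedules.
\end{lemma}

\begin{proof}
The machine makes the same choices in the two schedules until the time $t$ at which it starts $u$. Every job $v$ that is still waiting at that time satisfies $f_v(t+w_{v,j})>\kappa$, and it completes no earlier than $t+w_{v,j}$ in both schedules.
\end{proof}

\begin{theorem}\label{thm:potential}
Every mechanism in ${\cal K}$ induces potential games. From any assignment, best-response play reaches an equilibrium within $n$ rounds.
\end{theorem}

\begin{proof}
Associate with each assignment the vector of the $n$ keys, sorted in increasing order. Suppose that player $u$ moves and decreases her key from $\kappa$ to $\kappa'$. By Lemma \ref{lem:insert}, applied to the machine she leaves and to the machine she joins, the set of keys smaller than $\kappa'$ does not change. The next entry of the vector is $\kappa'$ after the move and was larger than $\kappa'$ before it. So the vector decreases lexicographically, and its lexicographic rank among the vectors of all assignments is a potential function.

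For the second claim, we show by induction that after $k$ rounds there is a set $F$ of $k$ jobs with the following property. In every assignment that keeps the jobs of $F$ where they are, these jobs use best responses and are executed before all other jobs on their machines. In particular, they never move again.

Given $F$, let $t_j$ be the total processing time of its jobs on machine $j$. Choose a job $u\notin F$ and a machine $j$ that minimize $f_u(t_j+w_{u,j})$, and let $J$ be the set of machines on which $u$ attains this minimum. Wherever the other jobs outside $F$ are, a machine $j\in J$ would start $u$ at time $t_j$. On a machine $j'\notin J$, job $u$ would complete no earlier than $t_{j'}+w_{u,j'}$, which is strictly later. Thus the best responses of $u$ are exactly the machines in $J$. After the next round, $F\cup\{u\}$ has the required property.
\end{proof}

The next lemma is the only property of equilibria that the upper bounds need.

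\begin{lemma}\label{lem:block}
Consider an equilibrium under a mechanism in ${\cal K}$, a job $u$, a machine $j$ that $u$ can use, and a time $t$ with $0\leq t<C_u-w_{u,j}$. Then some job $v$ is running on $j$ at time $t$, and its start time $s$ satisfies $f_v(s+w_{v,j})<f_u(s+w_{u,j})$.
\end{lemma}

\begin{proof}
In the schedule of $N_j\cup\{u\}$, job $u$ completes no earlier than $C_u$, so it starts after time $t$. The job $v$ that is running at time $t$ in this schedule was therefore preferred to $u$ when it was started. By Lemma \ref{lem:insert}, $v$ runs during the same interval in the schedule of $N_j$.
\end{proof}

\section{The coordination mechanisms \Thr\ and \Sweep}\label{sec:mech}
We would like each machine to favor the jobs that are efficient on it. Inefficiency depends on the machine, whereas key functions may not. However, if we subtract $c\cdot w_u$ from the completion time of $u$, then machine $j$ compares the quantities $w_{u,j}-c\cdot w_u$. The sign of this quantity tells whether $\rho_{u,j}$ exceeds $c$. So the same key function makes every machine prefer the jobs whose inefficiency {\em on that machine} is at most $c$.

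The mechanism \Thr\ uses the single value $c=\sqrt{m/\log_2 m}>1$ and the key functions
$$f_u(t)=\bigl(t-c\cdot w_u,\ \id(u)\bigr),$$
compared lexicographically. Machine $j$ executes its jobs in non-decreasing order of $w_{u,j}-c\cdot w_u$, with ties broken by ID. Hence \Thr\ is an ordering mechanism.

The mechanism \Sweep\ changes the threshold over time. Let $d=\lceil\log_2 m\rceil+1$. For every integer $r$, let
$$t_r=\left(1+1/d^2\right)^r\qquad\mbox{and}\qquad c_r=2^{\,r\bmod d}.$$
We call the interval $(t_r,t_{r+1}]$ {\em window} $r$. The windows partition $(0,\infty)$, and window $r$ has length $t_r/d^2$. Any $d$ consecutive windows use each of the thresholds $1,2,4,\dots,2^{d-1}$ once, and $2^{d-1}\geq m$. The key functions are
$$f_u(t)=\bigl(r,\ t-c_r\cdot w_u,\ \id(u)\bigr)\qquad\mbox{for $t$ in window $r$},$$
again compared lexicographically. In words, a free machine finds the earliest window $r$ in which it can complete a waiting job. Among the jobs it can complete in that window, it starts one that minimizes $w_{u,j}-c_r\cdot w_u$.

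In both cases the key functions are strictly increasing, so both mechanisms belong to ${\cal K}$ and Theorem \ref{thm:potential} applies. We prove one property of each before bounding the price of anarchy. The first says that, under \Sweep, a machine does useful work in every long window whose threshold suits an unfinished job.

\begin{lemma}\label{lem:window}
Consider an equilibrium under \Sweep\ and a window $r$ of length at least $5\,\OPT$. Suppose that a job $u$ and a machine $j$ satisfy $C_u>t_{r+1}$, $w_{u,j}\leq\OPT$, and $\rho_{u,j}\leq c_r$. Then the jobs on $j$ that complete after time $t_r$ have total weight at least $4\,\OPT/c_r$.
\end{lemma}

\begin{proof}
Let $t\in[t_r,t_{r+1}-\OPT]$. Since $t<C_u-w_{u,j}$, Lemma \ref{lem:block} gives a job $v$ that is running on $j$ at time $t$, with start time $s\leq t$, such that
$$f_v(s+w_{v,j})<f_u(s+w_{u,j}).$$
The first coordinate on the left is at least $r$, because $s+w_{v,j}>t\geq t_r$. The first coordinate on the right is at most $r$, because $s+w_{u,j}\leq t_{r+1}$. So both are equal to $r$, and the second coordinates give
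$$w_{v,j}-c_rw_v\leq w_{u,j}-c_rw_u\leq 0.$$
Thus an interval of length at least $4\,\OPT$ is covered by jobs that complete after $t_r$ and have inefficiency at most $c_r$ on $j$.
\end{proof}

The second property says that, under \Thr, the schedule ends soon after the remaining weight has become small.

\begin{lemma}\label{lem:tail}
In an equilibrium under \Thr, the makespan is at most $t+R(t)$ for every $t\geq 0$.
\end{lemma}

\begin{proof}
Let $C$ be the makespan. We claim that every time $\tau\in[0,C)$ lies in the interval $[C_v-w_v,C_v)$ of some job $v$. The lemma follows, since $[t,C)$ is then covered by the intervals of the jobs that complete after $t$.

Let $u$ have maximum weight among the jobs with $C_u>\tau$. If $\tau\geq C_u-w_u$, we are done. Otherwise, apply Lemma \ref{lem:block} to a machine $j$ with $w_{u,j}=w_u$. The job $v$ running on $j$ at time $\tau$ satisfies $w_{v,j}-cw_v\leq w_u-cw_u$. Also, $w_v\leq w_u$ by the choice of $u$. Hence
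$$w_{v,j}\leq cw_v-(c-1)w_u\leq w_v.$$
So $v$ runs exactly during $[C_v-w_v,C_v)$, and this interval contains $\tau$.
\end{proof}

\section{Bounding the price of anarchy}\label{sec:poa}
Under \Sweep, once the windows are long enough, each pass through the $d$ thresholds essentially halves the remaining weight.

\begin{theorem}\label{thm:sweep}
The price of anarchy of \Sweep\ is at most $5e(d^2+1)=O(\log^2 m)$.
\end{theorem}

\begin{proof}
Fix an equilibrium, and let $a$ be the smallest integer with $t_a\geq 5d^2\,\OPT$. Every window $r\geq a$ has length at least $5\,\OPT$. For $k\geq 0$, let {\em phase} $k$ consist of the $d$ windows that begin with window $a+kd$, and let $R_k=R(t_{a+kd})$. We first show that
\begin{equation}\label{eq:halve}
R_{k+1}\leq R_k/2+\OPT.
\end{equation}

Let $U_j$ be the set of jobs in $N^*_j$ that complete, in the equilibrium, after the end of phase $k$. The sets $U_j$ have total weight $R_{k+1}$. If $U_j$ is non-empty, let $u\in U_j$ have minimum inefficiency on $j$, and call this inefficiency $\rho_j$. By Lemma \ref{lem:weight}, $U_j$ has weight at most $\OPT/\rho_j$. In particular, the sets $U_j$ with $\rho_j>m$ have total weight at most $\OPT$.

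If $\rho_j\leq m$, then phase $k$ contains a window $r$ with $\rho_j\leq c_r<2\rho_j$. By Lemma \ref{lem:window}, the jobs on machine $j$ that complete after the beginning of phase $k$ have weight at least $2\,\OPT/\rho_j$. This is at least twice the weight of $U_j$. Summing over these machines gives $R_k\geq 2(R_{k+1}-\OPT)$, which is (\ref{eq:halve}).

Since $R_0\leq m\cdot\OPT$, inequality (\ref{eq:halve}) yields
$$R_{d-1}\leq m2^{-(d-1)}\,\OPT+2\,\OPT\leq 3\,\OPT.$$
Suppose that some job $u$ completes after the end of phase $d-1$. Take a machine $j$ with $w_{u,j}=w_u\leq\OPT$ and the window of phase $d-1$ that has threshold $1$. Lemma \ref{lem:window} gives $R_{d-1}\geq 4\,\OPT$, a contradiction. Hence the makespan is at most
$$t_{a+d^2}=\left(1+1/d^2\right)^{d^2}t_a\leq e\cdot 5d^2\left(1+1/d^2\right)\OPT,$$
where the inequality uses the minimality of $a$.
\end{proof}

With a single threshold, halving takes longer and stops earlier. Lemma \ref{lem:tail} takes care of the rest.

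\begin{theorem}\label{thm:thr}
The price of anarchy of \Thr\ is $O(\sqrt{m\log m})$.
\end{theorem}

\begin{proof}
Fix an equilibrium and a time $t\geq 0$, and let $\Delta=(2c+1)\OPT$. Let $q$ be the number of machines $j$ for which $N^*_j$ contains a job $u$ with $\rho_{u,j}\leq c$ and $C_u>t+\Delta$. By Lemma \ref{lem:weight}, $R(t+\Delta)\leq(q+m/c)\OPT$. By Lemma \ref{lem:block}, each of these $q$ machines spends the whole interval $[t,t+2c\,\OPT]$ on jobs of inefficiency at most $c$. Hence $R(t)\geq 2q\,\OPT$, and so
$$R(t+\Delta)\leq R(t)/2+(m/c)\OPT.$$
For $k=\lceil\log_2 m\rceil$ we obtain $R(k\Delta)\leq(1+2m/c)\OPT$. By Lemma \ref{lem:tail}, the makespan is at most $\left((2c+1)k+1+2m/c\right)\OPT$. The theorem follows by substituting $c=\sqrt{m/\log_2 m}$.
\end{proof}

\section{A lower bound for ordering mechanisms}\label{sec:lower}
Throughout this section, we fix an ordering mechanism under which every instance with $m$ machines has an equilibrium. Different machines may use unrelated priority lists.

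The proof builds on the following tension. If a large job has priority over much smaller jobs on some machine, then the existence of equilibria essentially forces it to have priority on its faster machines as well (Lemma \ref{lem:cross}). So the behavior of the mechanism on one reference machine constrains its behavior elsewhere. We construct one bad instance for the case in which the reference machine prefers large jobs, and another for the case in which it prefers small ones.

\subsection{The jobs}
Let $m\geq 31$, and let $T\geq 2$ be the largest integer with $T^2+13T+1\leq m$. Then $T\geq\sqrt m-8$. We use a set $A$ of $T$ machines, a set $B$ of $T^2$ machines, a reference machine $h$, and two machines $p_i$ and $q_i$ for each $i\in\{1,\dots,6T\}$. Define
$$\alpha=\frac{1}{T+1/2},\qquad\Lambda=4T^3,\qquad\Gamma=mT^2(T+1),\qquad\delta_k=(10\Gamma)^{k-5}\quad(k=0,\dots,4).$$
Note that $\delta_4<\alpha/2$.

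A {\em type} is a triple $(a,b,i)$ with $a\in A$, $b\in B$, and $i\in\{1,\dots,6T\}$. We call $(a,b)$ its {\em pair} and $i$ its {\em variant}. A {\em scale} is a number $(\delta_0/T^2)^k$ for an integer $k\geq 0$. The processing times of a job of type $(a,b,i)$ and scale $s$ are $s$ times the entries below, and they are infinite on all other machines.
\begin{center}
\begin{tabular}{c c c c c c c}
\hline
$a$ & $A\setminus\{a\}$ & $p_i$ & $h$ & $q_i$ & $b$ & $B\setminus\{b\}$\\
\hline
$\alpha$ & $1$ & $1+\delta_1$ & $1+\delta_2$ & $1+\delta_3$ & $1+\delta_4$ & $T^2$\\
\hline
\end{tabular}
\end{center}
Two finite processing times of the same job differ by a factor of at most $\Gamma/m$. If a job has scale smaller than $s$, then all its finite processing times are at most $\delta_0s$.

We first choose the IDs and the scales so that the priority lists become regular.

\begin{lemma}\label{lem:ramsey}
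There are $T$ scales and, for every type and each of these scales $s$, a set of $\Lambda/s$ jobs of that type and scale (called a {\em class}), with the following properties.
\begin{enumerate}
\item If two classes can use machine $j$, then all jobs of one precede all jobs of the other in $\prec_j$. Thus $\prec_j$ is a total order on the classes that can use $j$.
\item Every type is either {\em long-first}, meaning that $\prec_h$ lists its classes by decreasing scale, or {\em short-first}, meaning that $\prec_h$ lists them by increasing scale.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S$ scales and a large pool of jobs for every type and scale, all with distinct IDs. Consider a machine $j$ and two pools that can use it. Split each pool into halves according to $\prec_j$. Keep the first half of the pool whose first half ends earlier, and keep the second half of the other pool. The two pools are now separated on $j$. Do this for every machine and every two pools. If the initial pools are large enough, then enough jobs remain and the first property holds.

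Now go through the types. For each one, use Lemma \ref{lem:es} to pass to a subset of the scales on which the classes of this type are monotone in $\prec_h$. If $S$ is large enough in terms of $T$, then $T$ scales remain.
\end{proof}

\subsection{A consequence of the existence of equilibria}
All instances below consist of jobs from these classes. The next lemma is the main step.

\begin{lemma}\label{lem:cross}
Let $x$ and $y$ be classes with the same scale and the same pair $(a,b)$, and let $z$ be a class of smaller scale. Suppose that the three variants are distinct. Let either
\begin{enumerate}
\item[(i)] $j\in A\setminus\{a\}$ and $j'=h$, or
\item[(ii)] $j=h$ and $j'=b$.
\end{enumerate}
If $z\prec_jy\prec_jx$, then $z\prec_{j'}x$.
\end{lemma}

\begin{proof}
Assume that $z\prec_jy\prec_jx$ and $x\prec_{j'}z$. We construct an instance without an equilibrium. The idea is as follows. When an $x$-job uses $j'$, it pushes $z$-jobs to $j$. These drive a $y$-job away from $j$, and the $x$-job then prefers to leave $j'$. Once it leaves, the $z$-jobs spread out again, the $y$-job returns, and the $x$-job goes back to $j'$.

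\smallskip\noindent{\em Notation.}
We call the jobs of $x$ and $y$ {\em large} and those of $z$ {\em small}, and we measure time in units of the scale of $x$. Let $(\delta,\eta,\eta')$ be $(\delta_0,\delta_1,\delta_2)$ in case (i) and $(\delta_2,\delta_3,\delta_4)$ in case (ii). Then $\eta=10\Gamma\delta$ and $\eta'=10\Gamma\eta<\alpha/2$, and every finite processing time of a small job is at most $\delta$. The machines that large jobs can use are the following.
\begin{itemize}
\item Machine $a$, with processing time $\alpha$. Note that $T\alpha=1-\alpha/2$ and $(T+1)\alpha=1+\alpha/2$.
\item A set $F$ of at most $T+2$ machines with processing times in $[1,1+\delta]$. It contains $j$.
\item Two machines $\pi_x$ and $\pi_y$ with processing time $1+\eta$. These are the $p$-machines of the two variants in case (i) and their $q$-machines in case (ii). Of our three classes, only $x$ can use $\pi_x$ and only $y$ can use $\pi_y$.
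\item Machine $j'$, with processing time $1+\eta'$.
\item Machines with processing time larger than $1+\eta'$.
\end{itemize}
Let $G$ be the set of machines in $F$ that all three classes can use and on which $z$ precedes both $x$ and $y$. Then $j\in G$. Each machine in $\{a\}\cup(F\setminus G)$ is {\em owned} by the first of the classes $x,y$ in its order, among those that can use it. Machine $a$ has $T$ {\em places}, and every other owned machine has one place. Let $E_x$ and $E_y$ be the numbers of places on the machines owned by $x$ and by $y$.

For a set $O$ of machines that $z$ can use, let $\sigma(O)=\sum_{\ell\in O}1/w_{z,\ell}$, where $w_{z,\ell}$ is the processing time of a small job on $\ell$. For any two non-empty such sets we have $\sigma(O)\leq\Gamma\sigma(O')$. Let $O_0$ consist of the machines that $z$ can use, except for the owned machines on which the owner precedes $z$. Then $j,j'\in O_0$. Let $O_1=O_0\setminus\{j'\}$.

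\smallskip\noindent{\em The instance.}
We take $E_y+1$ jobs of $y$, $E_x+|G|+1$ jobs of $x$, and $n_z$ jobs of $z$. Here $n_z$ is the smallest integer for which $\beta_1=n_z/\sigma(O_1)$ is at least $\eta+5\delta$. Let $\beta_0=n_z/\sigma(O_0)$. Since $1/\sigma(O_1)\leq\delta$, we have
\begin{equation}\label{eq:beta}
\eta+5\delta\leq\beta_1\leq\eta+6\delta\qquad\mbox{and}\qquad\beta_0\leq\beta_1-\beta_1/\Gamma\leq\eta-4\delta.
\end{equation}
Moreover,
\begin{equation}\label{eq:small}
n_zw_{z,j}=\beta_1\,\sigma(O_1)/\sigma(\{j\})\leq 2\Gamma\eta=\eta'/5.
\end{equation}
The classes contain enough jobs. Indeed, we use at most $2T+3\leq\Lambda$ jobs of each large class, and (\ref{eq:small}) implies that $n_z$ is at most the ratio of the two scales. Suppose that this instance has an equilibrium.

\smallskip\noindent{\em The small jobs.}
By (\ref{eq:small}), every small job can secure completion time at most $\eta'/5<\alpha$ on machine $j$. So no small job is executed after a large one. Call a machine {\em open} if $z$ can use it and it carries no large job that precedes $z$. Let $O\supseteq G$ be the set of open machines. All small jobs are on open machines. Let $L_\ell$ be their total processing time on $\ell\in O$.

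The last small job on $\ell$ does not gain by moving to $\ell'\in O$, so $L_\ell\leq L_{\ell'}+\delta$. Since $\sum_{\ell\in O}L_\ell/w_{z,\ell}=n_z$, the number $n_z/\sigma(O)$ is a weighted average of the values $L_\ell$. Therefore
\begin{equation}\label{eq:level}
\left|L_\ell-n_z/\sigma(O)\right|\leq\delta\qquad\mbox{for all $\ell\in O$.}
\end{equation}
As $n_z/\sigma(O)\geq\beta_1/\Gamma\geq 10\delta$, we have $L_\ell\geq 9\delta$ on every open machine.

\smallskip\noindent{\em The early large jobs.}
Call a large job {\em early} if it completes by time $1+\delta$, and {\em late} otherwise. Large jobs on $G$ are late, because $L_\ell\geq 9\delta$ there. So early jobs occur only on owned machines, and each owned machine has at most as many early jobs as places.

If a class has a late job, then it fills all its places with early jobs. To see this, note that on a machine of $F\setminus G$ that it owns, its first job is executed first and is early. On machine $a$, if it is the owner, its first $T$ jobs complete by time $\eta'/5+T\alpha<1$. So the late job would gain by moving to any machine on which its class has not filled its places.

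There are more than $E_x+E_y$ large jobs, so one class has a late job and fills all its places. The other class then has early jobs only in its own places, so it has a late job too. Hence both classes fill all their places, and the late jobs are one job of $y$ and $|G|+1$ jobs of $x$.

\smallskip\noindent{\em The late jobs.}
The late $y$-job can secure completion time $1+\eta$ on $\pi_y$. For each late $x$-job, one of the $|G|+2$ machines in $G\cup\{\pi_x,j'\}$ carries no other large job. On that machine it would complete by time $\max\{1+\delta+\eta'/5,\,1+\eta'\}=1+\eta'$, where we use $x\prec_{j'}z$. Thus all late jobs complete by time $1+\eta'$.

It follows that no late job is on an owned machine and that no two late jobs share a machine. The late $y$-job is on a machine of $G\cup\{\pi_y\}$, and the late $x$-jobs are on machines of $G\cup\{\pi_x,j'\}$. Consequently, $O=O_1$ if an $x$-job is on $j'$, and $O=O_0$ otherwise.

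Suppose first that no $x$-job is on $j'$. Then the late $x$-jobs occupy all machines of $G\cup\{\pi_x\}$, so the late $y$-job is on $\pi_y$ and completes at time $1+\eta$. Since $y\prec_jx$, inequalities (\ref{eq:beta}) and (\ref{eq:level}) show that on $j$ it would complete by time $(\beta_0+\delta)+(1+\delta)<1+\eta$. This contradicts the equilibrium condition.

Suppose now that an $x$-job is on $j'$, where it completes at time $1+\eta'$. By (\ref{eq:beta}) and (\ref{eq:level}), $L_\ell\geq\beta_1-\delta>\eta$ for all $\ell\in G$, so the late $y$-job is not on a machine of $G$. The other $|G|$ late $x$-jobs leave some machine of $G\cup\{\pi_x\}$ without a large job. There, the job on $j'$ would complete by time $(\beta_1+\delta)+(1+\delta)\leq 1+\eta+8\delta<1+\eta'$. This is again a contradiction.
\end{proof}

\subsection{Instances with only inefficient equilibria}
Call a pair $(a,b)$ {\em long-first} if at least $3T$ of its $6T$ types are long-first, and {\em short-first} otherwise. A {\em bundle} is a set of two classes with the same pair and the same scale.

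\begin{lemma}\label{lem:bundles}
Let $P$ be a set of $T$ pairs that are all long-first or all short-first. There are bundles $Z_1,\dots,Z_T$, one for each pair in $P$, with the following properties. Their $2T$ classes have distinct variants. Their scales strictly decrease in the long-first case and strictly increase in the short-first case. For $r<r'$, both classes of $Z_r$ precede both classes of $Z_{r'}$ in $\prec_h$.
\end{lemma}

\begin{proof}
Enumerate the scales as $s_1,\dots,s_T$, in decreasing order in the long-first case and in increasing order in the short-first case. For each pair, declare {\em live} $3T$ of its types that are of the corresponding kind. The classes of a live type at scales $s_1,s_2,\dots$ come later and later in $\prec_h$.

In step $r$, for each pair not yet used, sort the classes of its live types at scale $s_r$ according to $\prec_h$. Choose the pair whose second class comes earliest, and let $Z_r$ consist of its first two classes. For every other unused pair, discard the type of its first class and the types that have one of the two variants of $Z_r$.

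Each remaining live type has its class at scale $s_r$ after both classes of $Z_r$, and so the same holds at scales $s_{r+1},\dots,s_T$. A pair loses at most three types per step, so an unused pair still has at least three live types at the beginning of step $T$.
\end{proof}

A {\em chain} is a sequence $Y_1,\dots,Y_T$ of non-empty sets of classes, together with distinct {\em home} machines $g_1,\dots,g_T\in A\cup B$, that satisfies the following condition. For all $r<r'$, some class of $Y_r$ precedes all classes of $Y_{r'}$ on machine $g_{r'}$. In an equilibrium, the home machines of a chain essentially have to take turns.

\begin{lemma}\label{lem:chain}
Consider an equilibrium with makespan $C$ of an instance that contains all jobs of a chain. Let $D_r$ be the earliest time at which all jobs of some class of $Y_r$ are complete. Let $H_r$ be the time that $g_r$ spends on jobs of $Y_r$ before $D_r$. Then $\sum_rH_r\leq C+T^3$.
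\end{lemma}

\begin{proof}
Let $r<r'$, and take a class of $Y_r$ that precedes all classes of $Y_{r'}$ on $g_{r'}$. One of its jobs completes no earlier than $D_r$. This job does not gain by moving to $g_{r'}$, where its processing time is at most $T^2$. So the jobs on $g_{r'}$ that precede it have total processing time at least $D_r-T^2$, and no job of $Y_{r'}$ starts on $g_{r'}$ before that time.

With $D^*_r=\max\{D_1,\dots,D_r\}$ and $D^*_0=0$, we obtain $H_r\leq D^*_r-D^*_{r-1}+T^2$ for every $r$. Summing over $r$ proves the lemma.
\end{proof}

We can now prove the lower bound. It applies to every equilibrium of the instance, and hence to both the price of anarchy and the price of stability.

\begin{theorem}\label{thm:lower}
Let $m\geq 31$, and consider an ordering mechanism under which every instance with $m$ machines has an equilibrium. Then there is an instance in which every equilibrium has makespan at least $\frac{\sqrt m-8}{66}\,\OPT$.
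\end{theorem}

\begin{proof}
We say that a job of scale $s$ consists of $s$ units of {\em work}, so that every class consists of $\Lambda$ units. A machine processes the work of a job at a rate equal to the inverse of the corresponding entry in the table of processing times. For a chain, at least $\Lambda$ units of the work of $Y_r$ are processed before time $D_r$. In each of the two cases below, $C$ is the makespan of an arbitrary equilibrium of the instance.

\smallskip\noindent{\em Case 1: every $a\in A$ belongs to a long-first pair.}
Choose one such pair for each $a$ and apply Lemma \ref{lem:bundles}. Let $(a_r,b_r)$ be the pair of $Z_r$. We claim that $Z_1,\dots,Z_T$ form a chain with homes $a_1,\dots,a_T$. Let $r<r'$ and $j=a_{r'}$, and write $Z_r=\{y,x\}$ with $y\prec_jx$. If some $z\in Z_{r'}$ had $z\prec_jy$, then Lemma \ref{lem:cross}(i) would give $z\prec_hx$, contradicting Lemma \ref{lem:bundles}. So $y$ precedes both classes of $Z_{r'}$ on $j$, as claimed.

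The instance consists of all jobs of this chain. Assigning every bundle to its home shows that $\OPT\leq 2\Lambda\alpha\leq 2\Lambda/T$. A bundle is processed at rate $T+1/2$ on its home. All other work is processed at rate at most $1$ on each machine of $A$, on $h$, on each of the $12T$ machines $p_i,q_i$, and on each of $b_1,\dots,b_T$. The other machines of $B$ have total rate at most $1$. These rates add up to at most $14T+2$. By Lemma \ref{lem:chain},
$$T\Lambda\leq(T+1/2)(C+T^3)+(14T+2)C.$$
Since $(T+1/2)T^3\leq T\Lambda/2$, we obtain $C\geq T\Lambda/(30T+5)\geq\Lambda/33\geq(T/66)\,\OPT$.

\smallskip\noindent{\em Case 2: for some $a\in A$, all pairs $(a,b)$ are short-first.}
Partition $B$ into $T$ groups of $T$ machines, and apply Lemma \ref{lem:bundles} to the pairs $(a,b)$ of each group. For one group, let $(a,b_r)$ be the pair of $Z_r$, and write $Z_r=\{y_r,x_r\}$ with $y_r\prec_hx_r$. For $r<r'$ we have $x_r\prec_hy_{r'}\prec_hx_{r'}$, and $x_r$ has the smaller scale. Lemma \ref{lem:cross}(ii) gives $x_r\prec_{b_{r'}}x_{r'}$. So $\{x_1\},\dots,\{x_T\}$ form a chain with homes $b_1,\dots,b_T$.

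The instance consists of all jobs of these $T$ chains. It has $T^2$ classes with distinct homes, so $\OPT\leq(1+\delta_4)\Lambda\leq 2\Lambda$. A class is processed at rate at most $1$ on its home. All other work is processed at rate $T+1/2$ on $a$ and at rate at most $1$ on each other machine of $A$, on $h$, and on each of the machines $p_i,q_i$. The machines of $B$ process such work at total rate at most $1$. These rates again add up to at most $14T+2$. Applying Lemma \ref{lem:chain} to each chain, we get
$$T^2\Lambda\leq T(C+T^3)+(14T+2)C.$$
Since $T^4\leq T^2\Lambda/2$, we obtain $C\geq T^2\Lambda/(30T+4)\geq T\Lambda/33\geq(T/66)\,\OPT$.

\smallskip
One of the two cases always holds, and $T\geq\sqrt m-8$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH12}
F.~Abed and C.-C.~Huang.
Preemptive coordination mechanisms for unrelated machines.
In {\em Proceedings of the 20th Annual European Symposium on Algorithms (ESA)}, pages 12--23, 2012.

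\bibitem{AFJ+15}
Y.~Azar, L.~Fleischer, K.~Jain, V.~Mirrokni, and Z.~Svitkina.
Optimal coordination mechanisms for unrelated machine scheduling.
{\em Operations Research}, 63(3):489--500, 2015.

\bibitem{C13}
I.~Caragiannis.
Efficient coordination mechanisms for unrelated machine scheduling.
{\em Algorithmica}, 66(3):512--540, 2013. Preliminary version in SODA 2009.

\bibitem{CF16}
I.~Caragiannis and A.~Fanelli.
An almost ideal coordination mechanism for unrelated machine scheduling.
arXiv:1605.04674, 2016.

\bibitem{CKN09}
G.~Christodoulou, E.~Koutsoupias, and A.~Nanavati.
Coordination mechanisms.
{\em Theoretical Computer Science}, 410(36):3327--3336, 2009.

\bibitem{CCG+15}
R.~Cole, J.~R.~Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver.
Decentralized utilitarian mechanisms for scheduling games.
{\em Games and Economic Behavior}, 92:306--326, 2015.

\bibitem{DJ81}
E.~Davis and J.~M.~Jaffe.
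Algorithms for scheduling tasks on unrelated processors.
{\em Journal of the ACM}, 28(4):721--736, 1981.

\bibitem{ES35}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem{IK77}
O.~H.~Ibarra and C.~E.~Kim.
Heuristic algorithms for scheduling independent tasks on nonidentical processors.
{\em Journal of the ACM}, 24(2):280--289, 1977.

\bibitem{ILMS09}
N.~Immorlica, L.~Li, V.~S.~Mirrokni, and A.~S.~Schulz.
Coordination mechanisms for selfish scheduling.
{\em Theoretical Computer Science}, 410(17):1589--1598, 2009.

\bibitem{RST21}
V.~Ravindran Vijayalakshmi, M.~Schr\"oder, and T.~Tamir.
Scheduling games with machine-dependent priority lists.
{\em Theoretical Computer Science}, 855:90--103, 2021. arXiv:1909.10199.

\end{thebibliography}

\end{document}
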